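\documentclass{scrartcl}
\usepackage{amsmath,amsthm,amssymb,bm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\fO}{\mathfrak{O}}
\newcommand{\NN}{\mathbf{N}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\xx}{\bm{x}}
\newcommand{\zz}{\bm{z}}
\newcommand{\kk}{\bm{k}}
\newcommand{\ff}{\bm{f}}
\newcommand{\Zeta}{\mathsf{Z}}
\newcommand{\Poin}{\mathsf{P}}
\DeclareMathOperator{\Mat}{M}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\ask}{ask}
\newcommand{\card}[1]{\lvert#1\rvert}
\makeatletter
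\def\blankfootnote{\xdef\@thefnmark{}\@footnotetext}
\makeatother

\title{The rationality of ask zeta functions and Hensel's lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  \small
  Rossmann showed that the ask zeta function of a module of matrices over a
  compact discrete valuation ring of characteristic zero is rational.
  His proof quotes rationality theorems for $p$-adic integrals, which depend
  on resolution of singularities or on cell decomposition.
  We give a short proof from first principles.
  Its main step says that if certain elementary substitutions turn a derivative
  of a power series into a monomial times a unit, then further such
  substitutions do the same for the series itself.
  The argument also proves the theorem of Igusa and Meuser on Poincar\'e series
  of polynomial congruences.
\end{abstract}

\blankfootnote{\noindent{\itshape 2020 Mathematics Subject Classification.}
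  11S40, 11S80, 11M41, 15B33}

\tableofcontents

\section{Introduction}
\label{s:intro}

The purpose of this article is to give an elementary and self-contained proof
of the main theorem of~\cite{Ros18}: in characteristic zero, ask zeta functions
are rational.
We first recall the objects involved and the known routes to this result.

\paragraph{Ask zeta functions.}
Throughout, $\fO$ is the valuation ring of a non-Archimedean local field~$K$,
with normalised valuation $\nu$, uniformiser $\pi$, and residue field of
size~$q$.
We write $\mu$ for the Haar probability measure on any $\fO^r$, and we let
$\NN = \{1,2,\dotsc\}$ and $\NN_0 = \NN\cup\{0\}$.
For a submodule $M\subset\Mat_{d\times e}(\fO)$, let $M_n$ be its image in
$\Mat_{d\times e}(\fO/\pi^n)$, acting on row vectors in $(\fO/\pi^n)^d$.
The \textbf{ask zeta function} of $M$ is
\[
  \Zeta_M(T) := \sum_{n=0}^\infty \ask(M_n)\,T^n,
  \qquad\text{where}\quad
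  \ask(M_n) := \frac 1{\card{M_n}}\sum_{a\in M_n}\card{\Ker(a)}.
\]
Among these series are the generating functions for the orbits and the
conjugacy classes of suitable unipotent groups~\cite[Thm~1.7]{Ros18}.

\paragraph{Poincar\'e series.}
The \textbf{Poincar\'e series} of a finite family $\ff$ of polynomials in
$\fO[x_1,\dotsc,x_r]$ is
\[
  \Poin_{\ff}(T) := \sum_{n=0}^\infty
  \mu\bigl\{\xx\in\fO^r : \ff(\xx)\equiv 0 \bmod \pi^n\bigr\}\,T^n.
\]
Up to rescaling $T$, an ask zeta function is the Poincar\'e series of a family
of bilinear forms (Lemma~\ref{lem:ask}).
This observation merely relocates the difficulty, for the bilinear case is as
hard as the general one (Proposition~\ref{prop:converse}).

\paragraph{Previous proofs.}
Rossmann~\cite[\S 4]{Ros18} expressed $\Zeta_M(T)$ as a $p$-adic integral built
from minors of matrices and then invoked general rationality theorems.
These have two sources.
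The first is Hironaka's resolution of singularities, which
Igusa~\cite{Igu74} (for one polynomial) and Meuser~\cite{Meu81} (for several)
used to prove that $\Poin_{\ff}(T)$ is rational.
Local versions of resolution have elementary proofs; see Bierstone and
Milman~\cite[\S 4]{BM88} and, for all local fields of characteristic zero,
Greenblatt~\cite{Gre12}.
The second source is Denef's cell decomposition~\cite{Den84,Den86}, which
develops a method of Cohen~\cite{Coh69}.
The proof of rationality by rectilinearisation, due to Cluckers and
Leenknegt~\cite{CL08}, builds on it.

More direct approaches analyse the tree of solutions modulo powers of a prime.
See Dwivedi and Saxena~\cite{DS20} for one variable, Bodin and
Drouin~\cite{BD26} for polynomials $F(x)+G(y)$, and the algorithmic work of
Chakrabarti and Saxena~\cite{CS23}, discussed in \cite[\S 1.3]{BD26}.

\paragraph{Results.}
We prove Rossmann's theorem together with his description of the denominator.

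\begin{thm}[{\cite[Thms~1.4, 4.10]{Ros18}}]
  \label{thm:ask}
  Suppose that $K$ has characteristic zero.
  Then $\Zeta_M(T)\in\QQ(T)$ for every submodule
  $M\subset\Mat_{d\times e}(\fO)$.
  Moreover, $\Zeta_M(T)$ becomes an element of $\ZZ[T]$ after multiplication by
  a power of $q$ and by finitely many factors $1-q^aT^b$ with
  $(0,0)\ne(a,b)\in\ZZ\times\NN_0$.
\end{thm}

We obtain it from the following, which we also prove in full.

\begin{thm}[Igusa, Meuser]
  \label{thm:igusa}
  Suppose that $K$ has characteristic zero.
  Then every $\Poin_{\ff}(T)$ belongs to the ring
  \[
    \mathcal A := \ZZ\Bigl[q^{-1},\,T,\,\frac1{1-T},\,
    \frac1{1-q^{-i}T^j} \,:\, i\in\NN,\ j\in\NN_0\Bigr].
  \]
\end{thm}

The only result that we quote is the textbook fact that completions of
Noetherian rings are Noetherian.
The case of Hensel's lemma that we need is proved on the way.

\paragraph{The method.}
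In addition to variables $x_i$ ranging over $\fO$, we allow variables $t_j$
ranging over the powers of $\pi$.
We split the domain into finitely many pieces, on each of which $\ff$ generates
the same ideal as a monomial in the $t_j$ \textit{alone}
(Theorem~\ref{thm:principal}).
The contribution of such a piece is read off from a product of geometric
series.
The proof is an induction on the number of the $x_i$; the $t_j$ are not
counted.
Some derivative of a given function is easily made a monomial times a unit
(Lemma~\ref{lem:derivative}), and we then undo the differentiations one at a
time (Lemma~\ref{lem:antiderivative}).

Two features account for the saving over earlier proofs.
First, the $t_j$ play the role of exceptional divisors, but they only ever
undergo monomial substitutions and they never compete with the $x_i$ as
coordinates.
In contrast to proofs by resolution, we need no multiplicities, maximal
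contact, Newton polyhedra, or Jacobians, and there are no local charts to patch.
Secondly, the roots supplied by Hensel's lemma lie in the same rings as the
functions being studied.
In contrast to cell decomposition, we therefore need no theory of
semi-algebraic functions, no quantifier elimination, and no summation over
Presburger sets.
Those methods do yield more: we work over one field at a time and do not
recover the variation with the place or the functional equations
in~\cite[\S 4]{Ros18}.

\paragraph{Sources of ideas.}
Passing from a derivative to the function itself by means of Hensel's lemma is
the basic idea of Cohen~\cite{Coh69} and Denef~\cite{Den86}.
Using the Noetherian property of restricted power series to divide by a
dominant coefficient is due to Denef and van den Dries~\cite{DvdD88}.
Applying the induction hypothesis to coefficients is standard in local
resolution~\cite{BM88,Gre12}, and Lemma~\ref{lem:compare} is a variant of the
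classical principalisation of monomial ideals; cf.\ \cite{Gow05} and
\cite[Lem.~3.1]{Gre12}.
The statement of Theorem~\ref{thm:principal} is akin to
rectilinearisation~\cite{CL08}.
Our contribution is the short argument in \S\ref{s:principal} which combines
these ideas.

\paragraph{Outline.}
The substitutions that we use are introduced in \S\ref{s:subdivisions}.
In \S\ref{s:principal}, we show that they principalise every ideal.
Theorems~\ref{thm:ask}--\ref{thm:igusa} are deduced in \S\ref{s:rational}.
Finally, \S\ref{s:converse}, which is not needed for the proofs, shows that
rationality of ask zeta functions implies that of all Poincar\'e series.

\section{Restricted power series and subdivisions}
\label{s:subdivisions}

\subsection{Reminder: restricted power series}

For $r,m\ge 0$, let
\[
  R = R_{r,m} := \fO\langle x_1,\dotsc,x_r,t_1,\dotsc,t_m\rangle
\]
be the domain of formal power series over $\fO$ whose coefficients tend to
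zero.
It is the $\pi$-adic completion of a polynomial ring over $\fO$.
The completion of a Noetherian ring with respect to an ideal is
Noetherian~\cite[Thm~10.26]{AM69}, so $R$ is Noetherian.
The geometric series shows that $\fO^\times+\pi R\subset R^\times$.
Substituting arbitrary elements of $R_{r',m'}$ for the variables defines a
continuous $\fO$-algebra homomorphism $R_{r,m}\to R_{r',m'}$.
The chain rule and Taylor's formula extend from polynomials to $R$ by
continuity.

\begin{defn}
  A \textbf{monomial} is an element
  $ct^\alpha = c\,t_1^{\alpha_1}\dotsb t_m^{\alpha_m}$ with $c\in\fO$ (possibly
  zero) and $\alpha\in\NN_0^m$.
  An element of $R$ is \textbf{prepared} if it is a monomial times a unit
  of~$R$.
\end{defn}

\subsection{Moves and subdivisions}

Fix a set $D\subset\fO$ of representatives modulo $\pi$ with $0\in D$.

\begin{defn}
  A \textbf{move} on $R_{r,m}$ is one of the following finite families of
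  substitutions.
  Variables that are not mentioned are left fixed.
  \begin{enumerate}
  \item
    The \textbf{cut} of $x_i$ consists of the substitutions
    $x_i\mapsto\rho+\pi x_i$ for $\rho\in D$.
    The \textbf{cut} of $t_j$ consists of $t_j\mapsto 1$ and
    $t_j\mapsto\pi t_j$.
    After $t_j\mapsto1$, we discard $t_j$ and renumber, so that $m$ drops by
    one.
  \item
    The \textbf{blow-up} of $t_i$ and $t_j$, where $i\ne j$, consists of the two
    substitutions $t_i\mapsto t_it_j$ and $t_j\mapsto\pi t_it_j$.
  \item
    The \textbf{polar move} for $x_i$ with centre $\varphi\in R_{i-1,m}$
    consists of the substitutions
    $x_i\mapsto\varphi+t_{m+1}(\rho+\pi x_i)$ for $\rho\in D\setminus\{0\}$.
    Here $m$ increases by one.
  \end{enumerate}
  A \textbf{subdivision} of $R_{r,m}$ is a finite family of homomorphisms
  $\sigma\colon R_{r,m}\to R_{r,m_\sigma}$ obtained as follows.
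  Start with the identity.
  Then, finitely many times, replace a member $\sigma$ by all the composites
  $\tau\circ\sigma$, where $\tau$ runs through some move on $R_{r,m_\sigma}$.
\end{defn}

For an ideal $I$, let $I^\sigma$ be the ideal generated by $\sigma(I)$.
We say that we can \textbf{arrange} a property of some elements or ideals if
there is a subdivision such that their images under each of its members have
that property.
Thus $f$ \textbf{can be prepared} if we can arrange that $f$ is prepared.
The members of a subdivision may be subdivided further independently of each
other.
Having arranged something, we therefore consider one member at a time and
denote images by the same letters as the originals.

The following observations are immediate from the list of moves.
\begin{enumerate}
\item[(S1)]
  Members of subdivisions send non-zero monomials to non-zero monomials and
  units to units.
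  In particular, prepared elements remain prepared.
\item[(S2)]
  Cutting $x_i$ a total of $N$ times replaces it by $\xi+\pi^Nx_i$ for some
  $\xi\in\fO$.
  Cutting $t_j$ a total of $N$ times (stopping if it disappears) replaces it by
  a constant or by $\pi^Nt_j$.
  In all cases, the variable becomes constant modulo $\pi^N$.
\item[(S3)]
  For $r\ge1$, write $y:=x_r$, $\partial:=\partial/\partial y$, and
  $R':=R_{r-1,m}$.
  A subdivision of $R'$ extends to one of $R$ which fixes $y$.
  Its members act coefficientwise on series in $y$ and commute with $\partial$.
\item[(S4)]
  Under any member $\sigma$ of a subdivision of $R$, the only variable whose
  image involves $y$ is $y$ itself, and $\partial(\sigma y)$ is a monomial.
  Hence $\partial(\sigma f)$ is a monomial times $\sigma(\partial f)$.
\end{enumerate}

\section{Principalisation}
\label{s:principal}

In this section, $K$ has characteristic zero. We prove the following.

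\begin{thm}
  \label{thm:principal}
  For every ideal $I$ of $R_{r,m}$, there is a subdivision such that each
  $I^\sigma$ is generated by a single monomial.
\end{thm}

\subsection{Comparing monomials}

\begin{lemma}
  \label{lem:compare}
  If an ideal of $R$ is generated by prepared elements, then we can arrange that
  it is generated by one of them.
\end{lemma}
\begin{proof}
  Finitely many of the generators suffice.
  By (S1), we thus only have to arrange that one of two non-zero monomials
  $w=ct^\alpha$ and $w'=c't^{\alpha'}$ divides the other.
  Let $\lambda=\alpha'-\alpha$.

  As long as $\lambda$ has a positive and a negative entry, blow up $t_i$ and
  $t_j$, where $\lambda_i$ is a largest and $\lambda_j$ is a smallest entry.
  Each of the two substitutions replaces one of these entries by
  $\lambda_i+\lambda_j$, which lies strictly between them.
  So either $\max\lambda-\min\lambda$ decreases, or it is unchanged and fewer
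  entries are extremal.
  The process therefore stops, and by symmetry we may assume that
  $\lambda\in\NN_0^m$.

  Now cut each $t_j$ a total of $\nu(c)$ times.
  This turns $t^\lambda$ into a constant or a multiple of~$c$.
  Hence it turns $w'/w=(c'/c)t^\lambda$ into an element of $K$ or of $R$.
  In both cases, one of the two monomials divides the other.
\end{proof}

\begin{lemma}
  \label{lem:base}
  Every $f\in R_{0,m}$ can be prepared.
\end{lemma}
\begin{proof}
  We use induction on $m$; the cases $m=0$ and $f=0$ are trivial.
  There are no polar moves, so the induction hypothesis applies as soon as a
  substitution $t_j\mapsto1$ occurs.
  We may thus disregard these.
  The other substitutions act injectively on exponents, so they send the terms of
  $f$ to the terms of its image.
  By Lemma~\ref{lem:compare}, we can arrange that one term $w$ of $f$ divides all
  the others.
  Then $f=wg$, where $g\in R$ has constant term $1$.
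  After cutting each variable once, we have $g\in1+\pi R$.
\end{proof}

\subsection{Simple roots}

From now on, let $r\ge1$ and let $y$, $\partial$, and $R'$ be as in (S3).

\begin{lemma}
  \label{lem:hensel}
  Let $h\in R$.
  If the ideal $(h,\partial h)$ contains a non-zero $c\in\fO$, then $h$ can be
  prepared.
\end{lemma}
\begin{proof}
  Let $N>\nu(c)$.
  Cut $y$ a total of $N$ times and every other variable $2N$ times.
  By (S2) and Taylor's formula, the image of $h$ is congruent to $A+By$ modulo
  $\pi^{2N}$, where $A=h(\xi)$ and $B=\pi^N(\partial h)(\xi)$ for some point
  $\xi\in\fO^{r+m}$.
  As $c$ is an $\fO$-linear combination of $h(\xi)$ and $(\partial h)(\xi)$, we
  have $\min(\nu(A),\nu(B))<2N$.
  Denote the image by $h$ again.

  If $\nu(A)<\nu(B)$, then $h\in A(1+\pi R)$ is prepared.
  Otherwise, $h=B(y-G)$ with $G\in\fO+\pi R$.
  For $\varphi\in R'$, write $G(\varphi)$ for the result of substituting
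  $\varphi$ for $y$.
  Then $G-G(\varphi)\in\pi(y-\varphi)R$.
  In particular, $\varphi\mapsto G(\varphi)$ is a contraction of the complete
  ring $R'$.
  For its fixed point $\varphi$, we obtain
  \[
    y-G=(y-\varphi)-\bigl(G-G(\varphi)\bigr)\in(y-\varphi)(1+\pi R).
  \]
  The polar move for $y$ with centre $\varphi$ turns $y-\varphi$ into
  $t_{m+1}(\rho+\pi y)$ with $\rho\in\fO^\times$, and this is prepared.
\end{proof}

\subsection{Derivatives and antiderivatives}

In this subsection, we assume that Theorem~\ref{thm:principal} holds for $r-1$
and all $m$.
By (S3), we can then principalise ideals of $R'$ without affecting $y$.

\begin{lemma}
  \label{lem:antiderivative}
  Let $f\in R$. If $\partial f$ can be prepared, then so can $f$.
\end{lemma}
\begin{proof}
  By (S4), we may assume that $\partial f=cvu$, where $c\in\fO$, $v=t^\alpha$,
  and $u\in R^\times$.
  Write $f=\sum_{i\ge0}f_iy^i$ with $f_i\in R'$, so that
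  $\partial f=\sum_{i\ge1}if_iy^{i-1}$.
  As $K$ has characteristic zero, the same exponents occur in $f_i$ as in $if_i$
  for $i\ge1$.
  If $c=0$, it follows that $f\in R'$, and we are done by assumption.
  Let $c\ne0$.
  Then $v$ divides $f_i$ for all $i\ge1$, whence
  \[
    f=f_0+vg \quad\text{and}\quad \partial g=cu
  \]
  for some $g\in R$.
  These equations persist under subdivisions of $R'$.
  We can thus arrange that the ideal $(f_0,v)$ of $R'$ is generated by a monomial
  $w$, which is non-zero by~(S1).
  Write $f_0=wa$ and $v=wb$, so that $(a,b)=R'$.
  Then $f=wh$, where
  \[
    h=a+bg \quad\text{and}\quad \partial h=bcu.
  \]
  The ideal $(h,\partial h)$ contains $bc$ and $ac=ch-bcg$.
  It therefore contains $c$, and Lemma~\ref{lem:hensel} completes the proof.
\end{proof}

\begin{lemma}
  \label{lem:derivative}
  For every $f\in R$, there is a subdivision such that for each of its members
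  $\sigma$, some derivative $\partial^s(\sigma f)$ with $s\ge0$ is prepared.
\end{lemma}
\begin{proof}
  Write $f=\sum_{i\ge0}f_iy^i$ with $f_i\in R'$.
  Arrange that the ideal $(f_0,f_1,\dotsc)$ of $R'$ is generated by a monomial
  $w$.
  If $w=0$, then $f=0$ is prepared.
  Otherwise, $f=wg$, where $g=\sum_{i\ge0}g_iy^i\in R$ and the $g_i$ generate the
  unit ideal of $R'$.
  Cut each variable of $R'$ once.
  The $g_i$ still generate the unit ideal, and they are now constant modulo
  $\pi$.
  Hence $g$ reduces modulo $\pi$ to a non-zero polynomial in $y$ over the residue
  field, of degree $s$ say.
  Then
  \[
    \partial^sf=s!\,w\sum_{i\ge s}\binom is g_iy^{i-s}.
  \]
  The sum is congruent to $g_s$ modulo $\pi$, so it is a unit.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:principal}}

We use induction on $r$, for all $m$ simultaneously.
It suffices to show that every $f\in R_{r,m}$ can be prepared.
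Indeed, by (S1) we can then prepare finitely many generators of $I$ one after
the other and apply Lemma~\ref{lem:compare}.
For $r=0$, use Lemma~\ref{lem:base}.
For $r\ge1$, Lemma~\ref{lem:derivative} allows us to assume that some
$\partial^sf$ is prepared.
By Lemma~\ref{lem:antiderivative}, each of
$\partial^{s-1}f,\dotsc,\partial f,f$ in turn can be prepared. \qed

\begin{rem}
  The characteristic of $K$ was used only once, to compare $f_i$ and $if_i$ in
  the proof of Lemma~\ref{lem:antiderivative}.
\end{rem}

\section{Rationality of $\Poin_{\ff}(T)$ and $\Zeta_M(T)$}
\label{s:rational}

\subsection{Subdivisions and measures}

We regard elements of $R_{r,m}$ as functions on
$\Omega_m:=\fO^r\times\NN_0^m$: to evaluate at $(\xx,\kk)$, set
$t_j=\pi^{k_j}$.
For $\beta\in\NN^m$, let $\mu_\beta$ be the product of $\mu$ and the finite
measure on $\NN_0^m$ which gives mass $q^{-\beta\cdot\kk}$ to $\kk$.
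For an ideal $I$ of $R_{r,m}$, define
\[
  \Poin_{I,\beta}(T):=\sum_{n=0}^\infty
  \mu_\beta\bigl\{\omega\in\Omega_m:
  f(\omega)\equiv0\bmod\pi^n\text{ for all }f\in I\bigr\}\,T^n
  \in\RR[\![T]\!].
\]
For $m=0$ and $I=(\ff)$, this is $\Poin_{\ff}(T)$.

\begin{lemma}
  \label{lem:measure}
  Given $\beta\in\NN^m$ and a subdivision of $R_{r,m}$, there are
  $\gamma_\sigma\in\NN_0$ and $\beta_\sigma\in\NN^{m_\sigma}$ such that
  $\Poin_{I,\beta}(T)=\sum_\sigma q^{-\gamma_\sigma}\,
  \Poin_{I^\sigma,\beta_\sigma}(T)$.
\end{lemma}
\begin{proof}
  It suffices to treat one move.
  Each of its substitutions $\sigma$ is composition with an injective map
  $\Omega_{m_\sigma}\to\Omega_m$.
  This map carries $q^{-\gamma_\sigma}\mu_{\beta_\sigma}$ to the restriction of
  $\mu_\beta$ to its image, where the data are as follows.
  \begin{center}
    \begin{tabular}{l|l|c|l}
      $\sigma$ & image & $\gamma_\sigma$ & change in $\beta$\\\hline
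      $x_i\mapsto\rho+\pi x_i$ & $x_i\in\rho+\pi\fO$ & $1$ & none\\\hline
      $t_j\mapsto1$ & $k_j=0$ & $0$ & delete $\beta_j$\\
      $t_j\mapsto\pi t_j$ & $k_j>0$ & $\beta_j$ & none\\\hline
      $t_i\mapsto t_it_j$ & $k_i\ge k_j$ & $0$ & add $\beta_i$ to $\beta_j$\\
      $t_j\mapsto\pi t_it_j$ & $k_i<k_j$ & $\beta_j$ &
        add $\beta_j$ to $\beta_i$\\\hline
      $x_i\mapsto\varphi+t_{m+1}(\rho+\pi x_i)$ &
        $x_i-\varphi\in\bigcup_{k\ge0}\pi^k(\rho+\pi\fO)$ & $1$ &
        append $\beta_{m+1}=1$
    \end{tabular}
  \end{center}
  The first five rows are clear.
  For the last one, fix all coordinates other than $x_i$ and use Fubini's
  theorem.
  Then $\varphi$ is constant, the ball $\varphi+\pi^k(\rho+\pi\fO)$ has measure
  $q^{-1}q^{-k}$, and these balls partition $\fO\setminus\{\varphi\}$ as $k\ge0$
  and $\rho\in D\setminus\{0\}$ vary.
  For each move, the images thus partition $\Omega_m$ up to a null set.
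  The claim follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:igusa}}

By Theorem~\ref{thm:principal} and Lemma~\ref{lem:measure}, it suffices to show
that $\Poin_{I,\beta}(T)\in\mathcal A$ for $I=(ct^\alpha)$.
In this case, $(\xx,\kk)$ contributes to the coefficient of $T^n$ if and only if
$n\le\nu(c)+\alpha\cdot\kk$.
Hence, reading $T^\infty$ as $0$ if $c=0$,
\begin{equation}
  \label{eq:leaf}
  \begin{aligned}
    (1-T)\,\Poin_{I,\beta}(T)
    &=\sum_{\kk\in\NN_0^m}q^{-\beta\cdot\kk}
      \bigl(1-T^{\nu(c)+\alpha\cdot\kk+1}\bigr)\\
    &=\prod_{j=1}^m\frac1{1-q^{-\beta_j}}
      -T^{\nu(c)+1}\prod_{j=1}^m\frac1{1-q^{-\beta_j}T^{\alpha_j}}.
  \end{aligned}
\end{equation}
Thus $\Poin_{I,\beta}(T)\in\mathcal A$. \qed

\subsection{Proof of Theorem~\ref{thm:ask}}

The next lemma holds in any characteristic.
It counts the pairs $(\xx,a)$ with $\xx a=0$, as in \cite[\S 2.2]{Ros18}, where
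the idea is credited to Linial and Weitz.

\begin{lemma}
  \label{lem:ask}
  Let $a_1,\dotsc,a_\ell$ generate $M\subset\Mat_{d\times e}(\fO)$, and write
  $a(\zz)=z_1a_1+\dotsb+z_\ell a_\ell$.
  Let $\ff$ consist of the $e$ entries of $\xx\,a(\zz)$, regarded as polynomials
  in $x_1,\dotsc,x_d,z_1,\dotsc,z_\ell$.
  Then $\Zeta_M(T)=\Poin_{\ff}(q^dT)$.
\end{lemma}
\begin{proof}
  The surjective homomorphism $\fO^\ell\to M_n$ given by
  $\zz\mapsto a(\zz)\bmod\pi^n$ carries $\mu$ to the uniform distribution.
  The kernel of $a(\zz)\bmod\pi^n$ has size
  $q^{dn}\mu\{\xx\in\fO^d:\xx\,a(\zz)\equiv0\bmod\pi^n\}$.
  Now integrate over $\zz$.
\end{proof}

By Lemma~\ref{lem:ask} and Theorem~\ref{thm:igusa}, $\Zeta_M(T)$ is obtained
from an element of $\mathcal A$ by replacing $T$ by $q^dT$.
It is therefore a polynomial in $\ZZ[T]$ divided by a power of $q$ and by factors
$1-q^dT$ and $1-q^{dj-i}T^j$ with $i\ge1$ and $j\ge0$.
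Since $(dj-i,j)\ne(0,0)$, this proves Theorem~\ref{thm:ask}. \qed

\begin{ex}
  For $M=\Mat_{1\times1}(\fO)$, we have $\ff=(xz)$.
  Two polar moves with centre $0$ produce $(q-1)^2$ substitutions, each with
  $I^\sigma=(t_1t_2)$, $\gamma_\sigma=2$, and $\beta_\sigma=(1,1)$.
  By \eqref{eq:leaf},
  \[
    \Poin_{\ff}(T)
    =\frac1{1-T}\Bigl(1-\frac{(1-q^{-1})^2\,T}{(1-q^{-1}T)^2}\Bigr)
    =\frac{1-q^{-2}T}{(1-q^{-1}T)^2}.
  \]
  Hence $\Zeta_M(T)=(1-q^{-1}T)/(1-T)^2$, in agreement with
  \cite[Prop.~1.5]{Ros18}.
\end{ex}

\section{From ask zeta functions to Poincar\'e series}
\label{s:converse}

Our proof made no use of the bilinearity of the forms in Lemma~\ref{lem:ask}.
The following shows that any proof of rationality for all ask zeta functions
yields the general case in a few more lines.
Here $K$ may have any characteristic.

\begin{prop}
  \label{prop:converse}
  If all ask zeta functions over $\fO$ are rational, then so are all Poincar\'e
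  series over $\fO$.
\end{prop}
\begin{proof}
  Every finite family of bilinear forms arises as in Lemma~\ref{lem:ask}, so its
  Poincar\'e series is rational.
  Let $\ff$ be an arbitrary finite family in $\fO[x_1,\dotsc,x_r]$.
  Adjoining a new variable $x'$ and the polynomial $x'-x_ix_j$ replaces
  $\Poin_{\ff}(T)$ by $\Poin_{\ff}(q^{-1}T)$, and it allows us to write $x'$ for
  $x_ix_j$ in the other polynomials.
  By this standard device, we may assume that each $f\in\ff$ has degree at most
  $2$.
  Then $f(\xx)=B_f\bigl((1,\xx),(1,\xx)\bigr)$ for a bilinear form $B_f$ over
  $\fO$ in $(x_0,\dotsc,x_r)$ and $(z_0,\dotsc,z_r)$.

  Let $\bm B$ consist of the $B_f$ and the forms $x_0z_i-x_iz_0$ for
  $1\le i\le r$.
  For fixed units $x_0$ and $z_0$, we have $\bm B\equiv0$ modulo $\pi^n$ if and
  only if $\zz/z_0\equiv\xx/x_0$ and $\ff(\xx/x_0)\equiv0$.
  Let $\bm B_{\delta,\varepsilon}$ be the bilinear family obtained from $\bm B$
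  via $x_0\mapsto\pi^\delta x_0$ and $z_0\mapsto\pi^\varepsilon z_0$.
  Inclusion-exclusion for the conditions $\pi\mid x_0$ and $\pi\mid z_0$ gives
  \[
    (1-q^{-1})^2\,\Poin_{\ff}(q^{-r}T)
    =\sum_{\delta,\varepsilon\in\{0,1\}}(-q^{-1})^{\delta+\varepsilon}\,
    \Poin_{\bm B_{\delta,\varepsilon}}(T).\qedhere
  \]
\end{proof}

In particular, the question about positive characteristic raised in
\cite[\S 4.3.4]{Ros18} is equivalent to the same question for Poincar\'e series.
Our method does not answer it.

\end{document}
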